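\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
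\newcommand{\tH}{\widetilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Electromagnetic scattering resonances and field enhancement in a subwavelength gap of general shape and arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies Maxwell's equations for a perfectly conducting slab of thickness $l$, cut by a gap of width $h\ll1$ along finitely many smooth closed curves. No symmetry is assumed. We show that all resonances in a bounded region are the roots of one finite-dimensional characteristic equation, and we expand this equation uniformly for $0\le l<\infty$. In particular we treat the infinitely thin screen, which Lin, Lu and Zhang left open for a circular gap. For $0\le l\le1/h$, every resonance away from the origin has imaginary part of exact order $h/(l+h|\log h|)$, and this range of $l$ is optimal. Each such resonance is excited by a plane wave, with field enhancement of exact order $1/h$. For fixed $l>0$ we count the resonances and compute the nondegenerate ones up to $\cO(h^3|\log h|^3)$. For a circular gap we obtain convergent expansions to all orders.
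\end{abstract}

\section{Introduction}
Small openings in a metallic film can transmit much more light than their size suggests \cite{ebb}, and the field inside them can be far stronger than the incident field. For a perfect conductor these effects are governed by scattering resonances near the real axis. Scalar models are well understood. The two-dimensional slit has been analyzed by layer potentials \cite{lz}, matched asymptotics \cite{hs} and Fourier matching \cite{zl}, and acoustic holes in three dimensions are treated in \cite{lwz}.

For the full Maxwell system, the closest work is that of Lin, Lu and Zhang \cite{llz} on a circular annular gap of width $h$ in a slab of fixed thickness $l>0$. They match layer potentials outside the gap with waveguide modes inside it, and separate the angular variable. For each angular momentum $m$ they expand the resonances with remainder $\cO(h^2\log^2h)$, or $\cO(h^2\log h)$ near the cutoff $|m|$, with constants depending on $m$ \cite[Theorems 4.1, 4.2]{llz}. They discuss an extension to $lh|\log h|\ll1$, and they leave open the case $l=0$ and structures with several gaps. In antenna theory, narrow slots are modeled by the integral equations of thin wires \cite{mei,wu}, with an equivalent radius that accounts for the depth \cite{wc}. A thin-wire equation is justified rigorously in \cite{cl}. We know of no rigorous description of the resonances for noncircular gaps or for $l=0$.

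Let $\Gamma\subset\mathbb R^2$ be a finite union of disjoint $C^\infty$ Jordan curves, possibly nested. The aperture and the metal are
\[
A=\{x'\in\mathbb R^2:\operatorname{dist}(x',\Gamma)<h/2\},\qquad
\Omega_{\rm M}=(\mathbb R^2\setminus A)\times[-l/2,l/2],\qquad l\ge0 .
\]
We consider fields of locally finite energy such that
\begin{equation}\label{maxwell}
\curl\bE=ik\bH,\quad \curl\bH=-ik\bE\quad\text{in }\mathbb R^3\setminus\Omega_{\rm M},
\end{equation}
and the tangential part of $\bE$ vanishes on the metal. A number $k\in\mathbb C\setminus\{0\}$ is a \emph{resonance} if there is a nonzero solution that is outgoing on both sides of the slab. Our results are the following.
\begin{itemize}
\item[(i)] The resonances in a fixed disc are exactly the nonzero roots of a determinant whose size is independent of $h$ and $l$. Its entries have an explicit expansion that is uniform for $0\le l<\infty$ (Theorem \ref{thm:char}).
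\item[(ii)] We bound the imaginary parts from both sides for all $l\geq0$ (Theorem \ref{thm:width}). Away from the origin,
\[
-\im k\asymp\frac{h}{l+h|\log h|}\qquad\text{for }0\le l\le 1/h ,
\]
and this law fails when $lh\to\infty$.
\item[(iii)] We count and expand the resonances for fixed $l>0$ (Theorem \ref{thm:fixed}), and uniformly for thin slabs down to $l=0$ (Theorem \ref{thm:thin}). For the annulus of \cite{llz}, each resonance is a convergent power series in $h$ and $h\log h$, up to an exponentially small error (Theorem \ref{thm:circle}).
\item[(iv)] For $0\le l\le1/h$, each resonance away from the origin is excited by a plane wave, and the enhancement has exact order $1/h$ (Theorem \ref{thm:enh}).
\end{itemize}

We start from the mode matching formulation of \cite{llz}. Without rotational symmetry, all waveguide modes are coupled, and about $1/h$ of them are nearly constant across the gap. Moreover, the evanescent modes cannot be controlled by the waveguide when $l$ is small. We overcome both difficulties with a Poincar\'e inequality in $H^{-1/2}(\mathbb R^2)$ that is uniform in $h$. It is combined with the sign reversal on gradients familiar from the electric field integral equation \cite{bc}. Uniformity in $l$ comes from writing the response of the waveguide as a positive superposition of resolvents.

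Section 2 fixes notation. Section 3 solves the problems above the metal and inside the gap. Section 4 contains the results on resonances, Section 5 treats field enhancement, and Section 6 compares the results with earlier formulas. The appendices contain the asymptotic estimates.

\section{Preliminaries}
\subsection{Function spaces and notation}
Let $\gamma(s)$ parametrize $\Gamma$ by arc length. Let $\bT=\gamma'$, let $\bn$ be its rotation by $\pi/2$, and define the curvature $c$ by $\bn'=c\bT$. In $A$ we write
\[
x'=\gamma(s)+\tau\bn(s),\qquad \tau=ht,\qquad t\in I=(-\tfrac12,\tfrac12).
\]
The area element is $J\,ds\,d\tau$ with $J=1+\tau c$. For $v=v_T\bT+v_n\bn$ and scalar $\psi$,
\begin{equation}\label{coord}
\dv v=\frac{\partial_sv_T+\partial_\tau(Jv_n)}J,\quad
\curl v=\frac{\partial_sv_n-\partial_\tau(Jv_T)}J,\quad
\nabla^\perp\psi=\partial_\tau\psi\,\bT-\frac{\partial_s\psi}J\,\bn .
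\end{equation}
On $\Gamma$ let $\cD=-\partial_s^2$, with eigenvalues $\nu$ and eigenprojections $P_\nu$. A component of length $\mathsf L$ contributes the eigenvalues $(2\pi m/\mathsf L)^2$, $m\in\mathbb Z$.

Fix $0<k_0<C_0$ and put
\[
\cB=\{k\in\mathbb C:|k|\le C_0\},\qquad b=\frac l2,\qquad \eps=h|\log h|,\qquad \delta=\frac{h}{\min(l,1)+\eps}.
\]
Throughout, $h$ is sufficiently small, so that $\eps^2\le h/2\le\delta\le1/|\log h|$. Constants, including the threshold for $h$, are independent of $h$ and $k\in\cB$. They are also independent of $l$, unless $l$ is said to be fixed. The symbol $\asymp$ denotes a two-sided bound with such constants.

The pairings $\la\cdot,\cdot\ra$ on $A$ or $I$ and $(\cdot,\cdot)$ on $\Gamma$ are \emph{bilinear}, and $\|\cdot\|$ is the norm of $L^2(A)$. The space $\tH^r(A)$ consists of the elements of $H^r(\mathbb R^2)$ supported in $\overline A$; see \cite{mcl}. We write $\|\cdot\|_-$ for the norm of $H^{-1/2}(\mathbb R^2)$. The dual of $\tH^{-1/2}(A)$ is $H^{1/2}(A)$, with the quotient norm $\|\cdot\|_+$. Tangential electric fields on the aperture belong to
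\[
X=\{e\in\tH^{-1/2}(A)^2:\curl e\in\tH^{-1/2}(A)\}.
\]

\begin{lemma}\label{lem:sob}
For $f\in L^2(A)$ and $u\in H^1(A)$,
\[
\|f\|_-^2\le C\eps\|f\|^2,\qquad \|u\|_+^2\le C\eps^{-1}\|u\|\,\|u\|_{H^1(A)} .
\]
\end{lemma}
\begin{proof}
The operator $(1-\Delta)^{-1/2}$ on $\mathbb R^2$ has kernel $e^{-r}/(2\pi r)$, where $r=|x'-y'|$. Since $\sup_{x'}\int_Ar^{-1}dy'\le C\eps$, Schur's test gives the first bound.

Write $u=u_0(s)+u_1$, where $u_0$ is the mean of $u$ in $\tau$. Then $\|u_1\|\le Ch\|\nabla u\|$. Reflect $u_1$ in $\tau=\pm h/2$ and cut it off on the scale $h$. This extension has $L^2$ norm $\cO(\|u\|)$ and $H^1$ norm $\cO(\|u\|_{H^1})$, so $\|u_1\|_+^2\le C\|u\|\|u\|_{H^1}$. Next fix a small $\tau_0>0$ and set
\[
\zeta(\tau)=\min\Big\{1,\frac{\log_+(\tau_0/|\tau|)}{\log(\tau_0/h)}\Big\}.
\]
The radial extension of $\zeta$ to the plane has squared $H^1$ norm $\cO(1/|\log h|)$. The same bound therefore holds for $\|\zeta\|^2_{H^{1/2}(\mathbb R)}$. Also $\|u_0\|^2_{H^{1/2}(\Gamma)}\le Ch^{-1}\|u\|\|u\|_{H^1}$. The extension $u_0(s)\zeta(\tau)$ completes the proof.
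\end{proof}

\subsection{Splitting of the scattering problem}
Reflection in $x_3=0$ splits a solution into two parts, whose horizontal electric fields $\bE'=(E_1,E_2)$ are even and odd in $x_3$. As in \cite{llz}, we call the resulting problems in $x_3>0$ Problem (E) and Problem (O). We treat them together. For $l=0$, Problem (O) describes a mirror with no opening, so only (E) is considered.

\section{Two auxiliary problems}
\subsection{The half space above the metal}
For $x_3\geq b$ let
\[
\mathcal S_kf(x)=\int_A\frac{e^{ik|x-(y',b)|}}{2\pi|x-(y',b)|}f(y')\,dy',
\]
and let $S_kf$ be its value at $x_3=b$. The outgoing field with tangential trace $e\in X$ is
\begin{equation}\label{out}
\bE=\curl\mathcal S_k(\hat x_3\times e)=(-\partial_3\mathcal S_ke,\ \dv\mathcal S_ke).
\end{equation}
For $k>0$ this is the unique solution satisfying the Silver--M\"uller condition \cite[Theorem 3.1]{llz}. For complex $k$, formula \eqref{out} is the definition of outgoing. At $x_3=b$ it gives
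\begin{equation}\label{ext}
\la\hat x_3\times\curl\bE,\tilde e\ra=\la S_k\curl e,\curl\tilde e\ra-k^2\la S_ke,\tilde e\ra,\qquad\tilde e\in X .
\end{equation}

\subsection{The waveguide inside the gap}
On scalar functions, let $L$ be the Neumann Laplacian $-\Delta$ on $A$. On vector fields, let $L$ be the operator of the form $\|\curl v\|^2+\|\dv v\|^2$ on $\{v\in H^1(A)^2:v_T|_{\partial A}=0\}$. By the Helmholtz decomposition \cite[Chapter IX]{dl}, there are three kinds of eigenfields:
\begin{itemize}
\item TE modes $\nabla^\perp\psi$, where $\psi$ is a Neumann eigenfunction with positive eigenvalue;
\item TM modes $\nabla\psi$, where $\psi$ is a Dirichlet eigenfunction;
\item TEM modes, with eigenvalue $0$, one for each component of $\Gamma$.
\end{itemize}
Every $e\in X$ splits uniquely as
\begin{equation}\label{hodge}
e=y+\nabla p,\qquad y\in L^2(A)^2,\quad \dv y=0\text{ in }A,\quad p\in\tH^{1/2}(A).
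\end{equation}
Indeed, $\curl e$ has mean zero on each component of $A$. The field $e-\nabla^\perp L^{-1}\curl e$ is curl free in $\mathbb R^2$, so it has an $H^{1/2}_{\rm loc}$ potential that is locally constant off $\overline A$. These constants are removed by subtracting TEM modes.

Let $M^2\ge2C_0^2+1$ lie outside the spectrum of $\cD$. It will be fixed in Lemma \ref{lem:coer}. Let $P$ and $P_\Gamma$ be the spectral projections of $L$ and $\cD$ for $[0,M^2]$, and put
\[
P^\perp=1-P,\qquad P_\Gamma^\perp=1-P_\Gamma,\qquad \cV=\operatorname{ran}P_\Gamma,\qquad X^\perp=P^\perp X.
\]
The $L^2(\Gamma)$ norm on $\cV$ is written $|\cdot|$. A function $V$ on $\Gamma$ has the scalar and vector lifts $\iota_0V=h^{-1/2}V$ and $\iota V=h^{-1/2}V\bn/J$. By \eqref{coord},
\begin{equation}\label{lift}
\dv\iota V=0,\qquad\nabla^\perp\iota_0V=-\iota V' .
\end{equation}

\begin{lemma}\label{lem:modes}
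There is a linear map $Y$ from $C^\infty(\Gamma)$ to the divergence-free fields in $X\cap L^2(A)^2$, commuting with complex conjugation, with the following properties.
\begin{itemize}
\item[(i)] $\|YV-\iota V\|+\|\curl YV-\iota_0V'\|=\cO(h^2)$ on bounded subsets of $C^\infty(\Gamma)$.
\item[(ii)] $PY=YP_\Gamma$, and $Y$ maps $\cV$ isometrically onto $PX$. On $\cV$,
\begin{equation}\label{Lambda}
\Lambda:=Y^{-1}LY=\bigoplus_{\nu<M^2}\nu\Big(1+\frac{h^2}{12}P_\nu c^2P_\nu+\cO(h^4)\Big).
\end{equation}
\item[(iii)] If $\cD V=\nu V$ with $\nu>M^2$, then $\|(L-\nu)YV\|\le Ch^2\nu^C\|V\|_{L^2(\Gamma)}$.
\end{itemize}
\end{lemma}
The proof is in Appendix A.

Now expand the horizontal field in the gap in eigenfields of $L$. The coefficient $u(x_3)$ of a mode with eigenvalue $\lambda$ solves $u''=(\lambda-k^2)u$, with $u'(0)=0$ for (E) and $u(0)=0$ for (O). Hence $u'(b)=F(\lambda-k^2)u(b)$ away from the poles of $F$, where
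\[
F(\zeta)=\zeta g(\zeta),\qquad g(\zeta)=\frac{\tanh(b\sqrt\zeta)}{\sqrt\zeta}\ \text{ for (E)},\qquad g(\zeta)=\frac{\coth(b\sqrt\zeta)}{\sqrt\zeta}\ \text{ for (O)}.
\]
The corresponding coefficient of $-\hat x_3\times\curl\bE=\partial_3\bE'-\nabla E_3$ is $u'$ for TE and TEM modes. For TM modes it is $-k^2u'/(\lambda-k^2)$. Write $P\bE'(\cdot,x_3)=Yu(x_3)$, with $u$ now $\cV$-valued, and let $e$ be the trace of $\bE'$ at $x_3=b$. Then
\begin{multline}\label{int}
-\la\hat x_3\times\curl\bE,\tilde e\ra=\la Yu'(b),\tilde e\ra\\
+\la g(L-k^2)P^\perp\curl e,\curl\tilde e\ra-k^2\la g(L-k^2)P^\perp e,\tilde e\ra .
\end{multline}
Conversely, every trace in $X^\perp$ determines a series of evanescent modes converging in $H(\curl)$. Indeed, for fixed $h$ and $l$ the energy of this series is bounded by a multiple of $\|\curl e\|_-^2+\|p\|^2_{H^{1/2}}$.

The partial fraction expansions of $\tanh$ and $\coth$ give
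\begin{equation}\label{stieltjes}
g(\zeta)=\int\frac{d\fm(\eta)}{\zeta+\eta^2}.
\end{equation}
Here $\fm$ has mass $1/b$ at each point $j\pi/b$, with $j\in\mathbb Z+\frac12$ for (E) and $j\in\mathbb Z$ for (O). For $l=0$ we have $\fm=0$. It follows that, for $\lambda,\nu\ge M^2$ and all $l$,
\begin{equation}\label{gbounds}
|g(\lambda-k^2)-g(\lambda)|\le\frac{2C_0^2}{\lambda}g(\lambda),\qquad
|F(\lambda-k^2)-F(\nu-k^2)|\le2|\lambda-\nu|\,g(\nu).
\end{equation}
For the second bound, write the difference as
$(\lambda-\nu)\int\eta^2(\lambda-k^2+\eta^2)^{-1}(\nu-k^2+\eta^2)^{-1}d\fm$.

\section{Quantitative analysis of the resonances}
\subsection{Mode matching and elimination of the evanescent modes}
Define the symmetric form
\[
\fa(e,\tilde e)=\la G\curl e,\curl\tilde e\ra-k^2\la Ge,\tilde e\ra,\qquad G=S_k+g(L-k^2)P^\perp .
\]
By \eqref{ext} and \eqref{int}, the tangential fields are continuous across the aperture exactly when
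\begin{equation}\label{match}
Pe=Yu(b),\qquad\la Yu'(b),\tilde e\ra+\fa(e,\tilde e)=0\quad\text{for all }\tilde e\in X .
\end{equation}
For $f=P^\perp f$ and for $e=y+\nabla p\in X^\perp$ put
\[
\|f\|_g^2=\|f\|_-^2+\la g(L)f,\bar f\ra,\qquad\tn e^2=\|\curl e\|_g^2+\|\nabla p\|_g^2 .
\]

\begin{lemma}\label{lem:coer}
One can fix $M$, depending only on $\Gamma$ and $C_0$, such that for $e=y+\nabla p\in X^\perp$ and $k\in\cB\setminus\{0\}$,
\begin{equation}\label{coer}
\eps\|y\|^2+\|e\|_g^2\le C\tn e^2,\qquad\re\fa(e,\bar y-k^{-2}\nabla\bar p)\ge\tfrac12\tn e^2 .
\end{equation}
For each $v\in\cV$ there is a unique $e_v\in Yv+X^\perp$ with $\fa(e_v,X^\perp)=0$. It is holomorphic in $k\in\cB$, including $k=0$.
\end{lemma}
\begin{proof}
In this proof, constants are independent of $M$. Let $\rho=\curl e$ and $\psi=L^{-1}\rho$. Then $y=\nabla^\perp\psi$ and $\|\psi\|\le\|y\|/M$. By Lemma \ref{lem:sob},
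\[
\|y\|^2=\la\rho,\bar\psi\ra\le\|\rho\|_-\|\psi\|_+\le C(M\eps)^{-1/2}\|\rho\|_-\|y\| .
\]
This gives the uniform Poincar\'e inequality
\[
\|y\|_-^2\le C\eps\|y\|^2\le CM^{-1}\|\rho\|_-^2.
\]
Also $\la g(L)y,\bar y\ra\le M^{-2}\la g(L)\rho,\bar\rho\ra$. Hence $\|y\|_g\le CM^{-1/2}\|\rho\|_g$, and the first bound in \eqref{coer} follows. For the gradient part,
\[
\|p\|_-^2\le C\eps\|p\|^2\le C\eps\|p\|_-\big(\|p\|_-^2+\|\nabla p\|_-^2\big)^{1/2},
\]
so $\|p\|_-\le C\eps\|\nabla p\|_-$.

At the wavenumber $k=i$ we have $\la S_if,\bar f\ra=\|f\|_-^2$. The kernel of $S_k-S_i$ has the form $f_1(r^2)+rf_2(r^2)$ with $f_1,f_2$ entire. This operator therefore maps $H^{-1/2}_{\rm comp}(\mathbb R^2)$ boundedly into $H^{3/2}_{\rm loc}(\mathbb R^2)$. Integrating by parts once, we obtain
\[
|\la(S_k-S_i)\rho,\bar\rho\ra|\le C\|\rho\|_-\|y\|_-,\qquad
|\la(S_k-S_i)\nabla p,\nabla\bar p\ra|\le C\|\nabla p\|_-\|p\|_- .
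\]
By \eqref{gbounds}, $G$ is a uniformly bounded form for $\|\cdot\|_g$, and
\begin{align*}
\fa(e,\bar y-k^{-2}\nabla\bar p)&=\la G\rho,\bar\rho\ra+\la G\nabla p,\nabla\bar p\ra+\la Gy,\nabla\bar p\ra-k^2\la Ge,\bar y\ra\\
&=\big(1+\cO(M^{-1/2}+\eps)\big)\tn e^2 .
\end{align*}
Take $M\geq2C_0$ large. The form
$\fa(e,\tilde y-k^{-2}\nabla\tilde p)=\fa(e,\tilde y)+\la Ge,\nabla\tilde p\ra$
is holomorphic also at $k=0$, and the Lax--Milgram lemma gives the last assertions.
\end{proof}

Define the symmetric operator $Q(k)$ on $\cV$ by $(Qv,\tilde v)=\fa(e_v,Y\tilde v)=\fa(e_v,e_{\tilde v})$. The resonance problem is now equivalent to
\begin{equation}\label{ode}
u''=(\Lambda-k^2)u\ \text{ on }[0,b],\qquad u'(b)+Q(k)u(b)=0,
\end{equation}
with $u'(0)=0$ for (E) and $u(0)=0$ for (O). If $\tilde v\in\ker\cD$, then $Y\tilde v$ is a TEM mode and has zero curl. Hence
\begin{equation}\label{static}
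(Q(k)v,\tilde v)=-k^2\la S_ke_v,Y\tilde v\ra\qquad\text{for }\tilde v\in\ker\cD .
\end{equation}

\subsection{The characteristic equation}
The expansion of $Q$ involves an operator on $\Gamma$ and a constant attached to the cross section. With $r=|\gamma(s)-\gamma(s')|$, set
\begin{align}
\cG_kV(s)&=\lim_{r_0\to0}\Big[\int_{r>r_0}\frac{e^{ikr}}{2\pi r}V(s')\,ds'+\frac{\log(2r_0)}\pi V(s)\Big],\label{G}\\
K(k)V&=-\partial_s\cG_k\partial_sV-k^2\,\bn\cdot\cG_k(V\bn).\label{K}
\end{align}
Both operators are continuous on $C^\infty(\Gamma)$, by the proof of Lemma \ref{lem:ext}. The operator $K$ is the finite part of the thin-wire operator of antenna theory \cite{mei}.

On $I$ let $S_I\phi(t)=-\pi^{-1}\int_I\log|t-t'|\,\phi(t')\,dt'$. Since $I$ has logarithmic capacity $1/4$, this operator is coercive on $\tH^{-1/2}(I)$ \cite[Chapter 8]{mcl}. On densities of mean zero let $B=h^{-1}g(-h^{-2}\partial_t^2)$, with Neumann conditions. Its eigenvalues are $\tanh(j\pi b/h)/(j\pi)$ for (E) and $\coth(j\pi b/h)/(j\pi)$ for (O), where $j\ge1$. Define
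\begin{equation}\label{cell}
\alpha=\min_{\chi\text{ real},\ \int\chi=0}\big\{\la S_I(1+\chi),1+\chi\ra+\la B\chi,\chi\ra\big\},\qquad\ell=\frac{|\log h|}\pi+\alpha .
\end{equation}
The minimizer $\chi$ is unique, hence even, and it satisfies
\begin{equation}\label{EL}
S_I(1+\chi)+B\chi=\alpha\quad\text{on }I .
\end{equation}
Comparison with $B=0$ and with $\chi=0$ gives $\log4\le\pi\alpha\le3/2$. In particular $\|\chi\|_{\tH^{-1/2}(I)}$ and $\la B\chi,\chi\ra$ are bounded uniformly in $l/h$. The extreme cases are explicit:
\begin{equation}\label{alpha}
\pi\alpha=\log4\ \text{ for }l=0,\qquad\pi\alpha=1+\log\frac\pi2+\cO(e^{-\pi l/h})\ \text{ for }l\ge h .
\end{equation}
The second value comes from a conformal map, as in \cite{hs}. For $l/h=\infty$, equation \eqref{EL} describes a harmonic function in the union of the upper half plane and $I\times(-\infty,0]$, with Neumann boundary conditions. It equals $-\pi^{-1}\log|z|+o(1)$ at infinity in the half plane, and $\alpha-\im z+o(1)$ down the strip. Under the map $\pi z=\sqrt{\zeta^2-1}+\arcsin(1/\zeta)$, $\im\zeta>0$, this function is $-\pi^{-1}\log(|\zeta|/\pi)$. Letting $\zeta\to0$ gives the stated constant.

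Finally, put
\[
\cR=h\big[(\cD-k^2)\big(g(\cD-k^2)+h\ell\big)\big]^{-1}P_\Gamma^\perp .
\]
We have $\nu g(\nu)\ge C^{-1}\min(l,1)$ for $\nu\ge M^2$. With \eqref{gbounds}, this shows that
\begin{equation}\label{R}
\cR=\cO(\delta),\qquad g(\cD)\cR=\cO(h)\qquad\text{on every }H^r(\Gamma).
\end{equation}

\begin{theorem}\label{thm:char}
There is $h_0>0$ such that the following holds for all $0<h<h_0$ and $0\le l<\infty$. Let $\kappa^2=\Lambda-k^2$. The resonances in $\cB$ are exactly the nonzero roots of $\det\cM(k)=0$, where
\[
\cM=\kappa\sinh(b\kappa)+Q\cosh(b\kappa)\ \text{ for {\rm(E)}},\qquad
\cM=\cosh(b\kappa)+Q\,\frac{\sinh(b\kappa)}\kappa\ \text{ for {\rm(O)}}.
\]
For every integer $N\ge0$,
\begin{equation}\label{Q}
Q(k)=h\ell(\cD-k^2)+h\sum_{q=0}^NP_\Gamma K(-\cR K)^qP_\Gamma+\cO\big(h\delta^{N+1}+h^3\log^2h\big),
\end{equation}
with a constant depending only on $\Gamma$, $C_0$ and $N$.
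\end{theorem}
\begin{proof}
The first assertion follows by solving \eqref{ode}. The expansion is proved in Appendix B.
\end{proof}
The matrices $\cM$ are holomorphic in $k$. The multiplicity of a resonance is its order as a zero of $\det\cM$. Resonances are symmetric under $k\mapsto-\bar k$.

\subsection{Imaginary parts of the resonances}
For real $k$ and $\theta\in\mathbb S^2$ let $\widehat V(\theta)=\int_\Gamma V\bT e^{-ik\theta\cdot\gamma}ds$, where $\gamma$ and $\bT$ are regarded as vectors in $\mathbb R^3$.

\begin{lemma}\label{lem:rad}
For real $k\neq0$ and smooth $V\ne0$,
\[
\im(K(k)V,\overline V)=-\frac{k^3}{8\pi^2}\int_{\mathbb S^2}|\theta\times\widehat V(\theta)|^2d\theta\ne0 .
\]
\end{lemma}
\begin{proof}
Insert the identity
\[
\frac{\sin kr}{2\pi r}=\frac{k}{8\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot(\gamma(s)-\gamma(s'))}d\theta
\]
into \eqref{K}. Since $\bn(s)\cdot\bn(s')=\bT(s)\cdot\bT(s')$ and $\int V'e^{-ik\theta\cdot\gamma}ds=ik\theta\cdot\widehat V$, the formula follows. Suppose that the integral vanishes. As $\widehat V$ is horizontal, it then vanishes on $\mathbb S^2$. So the planar Fourier transform of the measure $V\bT\,ds$ vanishes on a disc. This transform is entire, and therefore $V=0$.
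\end{proof}

\begin{theorem}\label{thm:width}
For small $h$ and all $l\ge0$, every resonance with $k_0\le|k|\le C_0$ satisfies
\[
\frac{C^{-1}h}{l+h|\log h|+h^2l^3}\le-\im k\le\frac{Ch}{\min(l,1/h)+h|\log h|}.
\]
In particular, $-\im k\asymp h/(l+h|\log h|)$ for $0\le l\le1/h$.
\end{theorem}
\begin{proof}
Let $u$ be a nontrivial solution of \eqref{ode}. Then $v=u(b)\ne0$, and we normalize $|v|=1$. Pair the equation with $\bar u$ and use \eqref{Q} with $N=0$. This gives
\begin{equation}\label{energy}
k^2\mathcal W=\mathcal W_1+h(K(k)v,\bar v)+\cO(h\delta),\qquad\mathcal W=\int_0^b|u|^2dx_3+h\ell ,
\end{equation}
with $\mathcal W_1\ge0$. We claim that
\begin{equation}\label{W}
C^{-1}\big(\min(l,1/h)+\eps\big)\le\mathcal W\le C(l+\eps+h^2l^3).
\end{equation}

In an orthonormal eigenbasis of $\Lambda$ we have $u_j''=\kappa_j^2u_j$, where $\re\kappa_j\ge0$ and $|\kappa_j|\le C$. Since $Q=h\ell(\Lambda-k^2)+\cO(h)$,
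\begin{equation}\label{robin}
|u_j'(b)|\le C\eps|\kappa_j|^2|u_j(b)|+Ch|v| .
\end{equation}
Moreover,
\begin{equation}\label{sup}
\max_{[0,b]}|u_j|\le C\big(|u_j(b)|+\min(b,|\kappa_j|^{-1})|u_j'(b)|\big).
\end{equation}
For $b|\kappa_j|\le1$ this follows by solving from the Cauchy data at $b$. Otherwise write $u_j=a(e^{\kappa_jx_3}\pm e^{-\kappa_jx_3})$ and note that $2ae^{\kappa_jb}=u_j(b)+u_j'(b)/\kappa_j$. Thus $\max|u|\le C(1+hl)$, which gives the upper bound in \eqref{W}.

For the lower bound assume $l>0$, choose $j$ with $|u_j(b)|$ maximal, and put $b_1=\min(b,1/h)$. If $b\re\kappa_j\ge1$, then $|u_j'(b)|\ge\tanh(1)|\kappa_j||u_j(b)|$, and \eqref{robin} forces $|\kappa_j|\le Ch$. In either case $b_1\re\kappa_j\le C$. Consequently
\[
\int_{b-b_1}^b|u_j|^2dx_3\ge C^{-1}b_1|u_j(b)|^2 .
\]
Indeed, after scaling to a unit interval this follows by compactness when $b_1|\kappa_j|$ is bounded. When $b_1|\im\kappa_j|$ is large, the two exponentials are almost orthogonal. This proves \eqref{W}.

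Now $h/\mathcal W\le C\delta$. By \eqref{energy}, $k^2$ lies within $C\delta$ of $[0,\infty)$, so $\im k=\cO(\delta)$. We may therefore replace $K(k)$ by $K(\re k)$ in \eqref{energy}. Take imaginary parts. Lemma \ref{lem:rad} and compactness of the unit sphere of $\cV$ give $-\mathcal W\im k\asymp h$.
\end{proof}

\subsection{Asymptotic expansions of the resonances}
We write $z=k^2$ and $K_\nu=P_\nu KP_\nu$. We use Rouch\'e's theorem for matrices: if $\|\cM_0^{-1}(\cM-\cM_0)\|<1$ on a contour, then $\det\cM$ and $\det\cM_0$ have the same number of zeros inside it.

First fix $l>0$. Call a pair $(\nu,n)$ \emph{admissible} if $\nu$ is an eigenvalue of $\cD$ and $n\ge0$ is an integer, even for (E) and odd for (O). Its frequency is $\omega=\sqrt{\nu+(n\pi/l)^2}$. As $z\to\omega^2$,
\begin{equation}\label{Ftaylor}
-w_nF(\nu-z)=(z-\omega^2)+a_n(z-\omega^2)^2+\cO(|z-\omega^2|^3),
\end{equation}
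where
\[
w_0=\frac2l,\quad a_0=\frac{l^2}{12},\qquad w_n=\frac4l,\quad a_n=\frac{l^2}{4n^2\pi^2}\quad(n\ge1).
\]
For a given $\omega$, let $\cE$ be the sum of the spaces $\ker(\cD-\nu)$ over the admissible pairs of frequency $\omega$. Let $d=\dim\cE$, let $P_\cE$ be the orthogonal projection onto $\cE$, and let $W$ act on each summand as multiplication by $w_n$.

\begin{theorem}\label{thm:fixed}
Fix $l>0$ and consider either Problem {\rm(E)} or Problem {\rm(O)}.
\begin{itemize}
\item[(i)] Every resonance in $\cB$ is within $\cO(\eps)$ of $\pm\omega$, for some admissible frequency $\omega>0$. If $\omega<C_0$, there are exactly $d$ resonances near $\omega$. They satisfy
\[
k_j^2=\omega^2+h\xi_j+\cO(\eps^{1+1/d}),\qquad j=1,\dots,d,
\]
where the $\xi_j$ are the eigenvalues of $WP_\cE\big[\ell(\cD-\omega^2)+K(\omega)\big]P_\cE$ on $\cE$.
\item[(ii)] Suppose that $\omega\in(0,C_0)$ comes from a single admissible pair $(\nu,n)$. Let $\mu(z)$ be an eigenvalue of $K_\nu(\sqrt z)$ that is algebraically simple at $z=\omega^2$, with eigenfunction $V$ there and $(V,V)=1$. Put
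\[
\Pi(z)=\ell(\nu-z)+\mu(z),\qquad\Theta=\sum_{\nu'\ne\nu}\frac{(P_{\nu'}K(\omega)V,K(\omega)V)}{F(\nu'-\omega^2)},
\]
where $1/F=0$ at the poles of $F$. The corresponding resonance is simple, and
\begin{equation}\label{second}
k^2=\omega^2+w_nh\Pi+h^2\Big[w_n^2\big(\Pi\Pi'-a_n\Pi^2\big)-w_n\Theta+\frac\nu{12}(c^2V,V)\Big]+\cO(h^3|\log h|^3).
\end{equation}
Here $\Pi$ and $\Pi'=d\Pi/dz$ are evaluated at $\omega^2$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\cM=\cM_0+\cO(\eps)$, where $\cM_0$ is obtained by setting $Q=0$ and $\Lambda=\cD$. The matrix $\cM_0$ is diagonal, and its entries have simple zeros in $z$, at the admissible values $\omega^2$. Rouch\'e's theorem gives the location and number of the zeros away from $k=0$.

Near $k=0$, the determinant has no zeros for (O), and exactly $2\dim\ker\cD$ zeros for (E). In the latter case, \eqref{Lambda} and \eqref{static} show that $\dim\ker\cD$ rows of $\cM$ are divisible by $k^2$. So all these zeros are at $k=0$, and none is a resonance.

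Let $|z-\omega^2|\le C\eps$. The diagonal block of $\cM$ complementary to $\cE$ is invertible. Eliminate it, and divide on the right by $\cosh(b\kappa)$ or $\sinh(b\kappa)/\kappa$, which is invertible on $\cE$. The off-diagonal blocks of $Q$ are those of $hK$, up to $\cO(h^2)$, and $\cR=hF(\cD-\omega^2)^{-1}P_\Gamma^\perp+\cO(h\eps)$. By \eqref{Q} with $N=1$, the resulting matrix on $\cE$ is
\begin{equation}\label{block}
F(\Lambda-z)+h\ell(\cD-z)+hP_\cE K(k)P_\cE-h^2P_\cE K(\omega)\frac{1-P_\cE}{F(\cD-\omega^2)}K(\omega)P_\cE+\cO(h\eps^2).
\end{equation}
Multiplied by $W$, it equals $\omega^2-z+h\Xi+\cO(\eps^2)$, where $\Xi$ is the matrix in (i). Since $h\Xi=\cO(\eps)$, Cramer's rule gives
\[
\|(\omega^2-z+h\Xi)^{-1}\|\le C\eps^{d-1}\operatorname{dist}(z-\omega^2,\operatorname{spec}h\Xi)^{-d}.
\]
Rouch\'e's theorem now proves (i).

In case (ii), use \eqref{Lambda} and \eqref{Ftaylor} to write \eqref{block} as the scalar $F(\nu-z)+h\ell(\nu-z)$ plus $h$ times an $\cO(h)$ perturbation of $K_\nu(k)$. First-order perturbation of the simple eigenvalue $\mu$ splits off the factor
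\[
F(\nu-z)+h\Pi(z)+h^2\Big[\frac{\nu(c^2V,V)}{12w_n}-\Theta\Big]+\cO(h\eps^2)
\]
from the determinant. This factor has one zero, $z=\omega^2+w_nh\Pi(\omega^2)+\cO(\eps^2)$. Substituting this once more, with \eqref{Ftaylor}, gives \eqref{second}.
\end{proof}

The next theorem covers the whole transition from $l=0$ to a fixed thickness.

\begin{theorem}\label{thm:thin}
The following holds uniformly for $0\le l\le\pi/(2C_0)$. Problem {\rm(O)} has no resonance in $\cB$. Every resonance of Problem {\rm(E)} in $\cB$ is within $\cO(\delta)$ of $\pm\sqrt\nu$, for some eigenvalue $\nu>0$ of $\cD$. If $\nu<C_0^2$, there are exactly $\dim\ker(\cD-\nu)$ resonances near $\sqrt\nu$, and
\begin{equation}\label{thin}
k_j^2=\nu+\frac{h\mu_j}{l/2+h\ell}+\cO(\delta^{1+1/r_j}).
\end{equation}
Here the $\mu_j$ are the eigenvalues of $K_\nu(\sqrt\nu)$, and $r_j$ is the size of the largest Jordan block of $\mu_j$.

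If $l=0$ and $\mu_j$ is algebraically simple, there is a complete asymptotic expansion
\[
k_j^2\sim\nu+\frac{\pi\mu_j}{\log(4/h)}+\sum_{q\ge2}\frac{\mu_{j,q}}{\log^q(4/h)} .
\]
\end{theorem}
\begin{proof}
The eigenvalues of $b^2\kappa^2$ are bounded and have real part at least $-\pi^2/16$. Hence $\cosh(b\kappa)$ is uniformly invertible. Since $Q=\cO(\eps)$, this settles (O).

For (E), the measure $\fm$ is supported in $|\eta|\ge2C_0$. By \eqref{stieltjes}, the eigenvalues of $g(\kappa^2)$ have real part at least $b/C$. Up to invertible factors, $\cM$ therefore equals
\begin{equation}\label{thinM}
\Lambda-z+h\big(g(\kappa^2)+h\ell\big)^{-1}\big(P_\Gamma KP_\Gamma+\cO(\delta)\big)=\cD-z+\cO(\delta).
\end{equation}
The zeros are located and counted as before, and those near $k=0$ are again at $k=0$. For $|z-\nu|\le C\delta$ we have $g(\kappa^2)=b(1+\cO(\delta))$ on $\ker(\cD-\nu)$. The Schur complement of \eqref{thinM} on this space is
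\[
\nu-z+\frac h{b+h\ell}K_\nu(\sqrt\nu)+\cO(\delta^2),
\]
and $h/(b+h\ell)\asymp\delta$. The resolvent of $K_\nu(\sqrt\nu)$ has a pole of order $r_j$ at $\mu_j$, so Rouch\'e's theorem gives \eqref{thin}.

For $l=0$ we have $\pi\ell=\log(4/h)$ and $\cR=\ell^{-1}(\cD-z)^{-1}P_\Gamma^\perp$. By \eqref{Q}, for every $N$ the matrix $Q/(h\ell)$ is a polynomial in $1/\ell$ with holomorphic coefficients, up to $\cO(\ell^{-N-2})$. Put $z=\nu+\xi/\ell$. Then $\ell$ times the Schur complement is holomorphic in $(\xi,1/\ell)$, up to $\cO(\ell^{-N-1})$, and equals $K_\nu(\sqrt\nu)-\xi$ at $1/\ell=0$. The implicit function theorem at the simple root $\xi=\mu_j$, followed by Rouch\'e's theorem, gives the expansion.
\end{proof}

Now let $\Gamma$ be the unit circle. The map $Y$ constructed in Appendix A commutes with rotations. So $\Lambda$ and $Q$ are diagonal in the basis $e^{ims}$, with entries $\lambda_m$ and $Q_m$. By \eqref{G} and \eqref{K}, the eigenvalues of $\cG_k$ and $K$ are
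\[
G_m=\frac{\log8}\pi+\int_0^{2\pi}\frac{e^{2ik\sin(\vartheta/2)}\cos m\vartheta-1}{4\pi\sin(\vartheta/2)}\,d\vartheta,\qquad
K_m=m^2G_m-\frac{k^2}2(G_{m+1}+G_{m-1}).
\]
The terms with $q\ge1$ in \eqref{Q} vanish. For fixed $l>0$, each pair $(m,n)\neq(0,0)$ with $\omega^2=m^2+(n\pi/l)^2<C_0^2$ gives one resonance $k_{m,n}$ near $\omega$. Because the equation is scalar, \eqref{second} holds for all of them, without any nondegeneracy assumption. In it one takes $\nu=m^2$, $\mu=K_m$, $\Theta=0$ and $(c^2V,V)=1$. For $l=0$, each $m$ with $0<|m|<C_0$ gives one resonance $k_m$ near $|m|$.

\begin{theorem}\label{thm:circle}
Let $\Gamma$ be the unit circle. There are functions $f_{m,n}$ and $f_m$, holomorphic near the origin of $\mathbb C^2$, such that
\begin{align*}
k_{m,n}&=f_{m,n}(h,\,h\log h)+\cO(e^{-3l/h})&&\text{for fixed }l>0,\\
k_m&=f_m(1/\log h,\,h\log h)&&\text{for }l=0 .
\end{align*}
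\end{theorem}
\begin{proof}
We show in Appendix C that $\lambda_m$ is holomorphic in $h$ and that, near each $k\neq0$,
\begin{equation}\label{analytic}
Q_m=h\log h\;q_1(h,k)+h\,q_2(h,h\log h,k)+\cO(e^{-3l/h}).
\end{equation}
Here $q_1$ and $q_2$ are holomorphic, $q_1(0,k)=(k^2-m^2)/\pi$, and the error is absent for $l=0$. For $l>0$, apply the implicit function theorem to $F(\lambda_m-k^2)+Q_m=0$ without the error term, at the simple root $k=\omega$. Then restore the error by Rouch\'e's theorem. For $l=0$, divide the equation $Q_m=0$ by $h\log h$, write $h=(h\log h)/\log h$, and apply the implicit function theorem at $k=|m|$.
\end{proof}

\begin{remark}\label{rem:sharp}
The range $l=\cO(1/h)$ in Theorem \ref{thm:width} is optimal. Take the circle, $m\ne0$ and $lh\to\infty$. With $\xi=b\sqrt{k^2-\lambda_m}$, Problem (E) reads $\cot\xi=\xi/(bQ_m)$. For bounded $\xi$ we have $Q_m=h(K_m(|m|)+o(1))$, and $\im K_m(|m|)<0$ by Lemma \ref{lem:rad}. So there is a root
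\[
\xi=\frac\pi2\Big(1-\frac{1+o(1)}{bhK_m(|m|)}\Big).
\]
It has $-\im k\asymp1/(hl^3)$. This attains the lower bound of Theorem \ref{thm:width} and is $o(h/l)$.
\end{remark}

\section{Field enhancement at resonant frequencies}
Let a plane wave with magnetic field $\bH^{\rm inc}=\bH^0e^{ik\bd\cdot x}$ arrive from above. Here $k>0$, $d_3<0$, and $\bd$, $\bH^0$ are orthogonal real unit vectors. We measure the total field in the gap by
\[
\mathcal A=\max_{|x_3|\le l/2}h^{-1/2}\|P\bE'(\cdot,x_3)\| .
\]
Up to a fixed factor, this is the largest root mean square, over a cross section, of the modes with eigenvalue below $M^2$. These include all propagating modes.

\begin{theorem}\label{thm:enh}
Let $h$ be small and $0\le l\le1/h$. Then $\mathcal A\le C/h$ for every such plane wave with $k_0\le k\le C_0$. If $k_*\in\cB$ is any resonance with $\re k_*\ge k_0$, there is a plane wave of wavenumber $k=\re k_*$ for which $\mathcal A\ge1/(Ch)$.
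\end{theorem}
\begin{proof}
Each of (E) and (O) carries half of the incident and reflected waves. So the second equation in \eqref{match} acquires the right side $\la f,\tilde e\ra$, with $f=-ik\hat x_3\times\bH^{\rm inc}|_{x_3=b}$. Testing with $e_v$ changes the boundary condition in \eqref{ode} to
\[
u'(b)+Q(k)u(b)=\varphi,\qquad(\varphi,v)=\la f,e_v\ra .
\]
The approximation \eqref{trial}, \eqref{trialerror} of $e_v$, with $N=1$, gives for $|v|=1$
\begin{equation}\label{source}
(\varphi,v)=-ikh^{1/2}\big[e^{ikd_3b}\,\bH^0\cdot\widehat v(-\bd)+\cO(\delta+\eps)\big].
\end{equation}
For real $k$ the number $(u'(b),\overline{u(b)})$ is real. Also $\im(Qv,\bar v)\le-h|v|^2/C$, by \eqref{Q} and Lemma \ref{lem:rad}. Hence the problem is uniquely solvable, and $|u(b)|\le C|\varphi|/h\le Ch^{-1/2}$. Now \eqref{robin}, with $|\varphi|$ added on the right, and \eqref{sup} give
\[
\max|u|\le C(1+hl)|u(b)|+Cl|\varphi|\le Ch^{-1/2}.
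\]
This is the upper bound.

Let $u_*$ solve \eqref{ode} at $k_*$, with $v=u_*(b)$ and $|v|=1$. The proof of Theorem \ref{thm:width} gives $\max|u_*|\le C$. Let $u$ be the forced solution of the same parity. Green's identity and the symmetry of $Q$ yield
\[
(\varphi,v)=(k_*^2-k^2)\int_0^b(u,u_*)\,dx_3+\big((Q(k)-Q(k_*))u(b),v\big).
\]
We may take $M$ large enough for a slightly larger disc, so that $dQ/dk=\cO(\eps)$ by Cauchy's estimate. Theorem \ref{thm:width} then gives
\[
|(\varphi,v)|\le C|\im k_*|(l+\eps)\max|u|\le Ch\max|u| .
\]
The function $|\theta\times\widehat v(\theta)|$ is even in $\theta_3$. By Lemma \ref{lem:rad} and compactness, we can choose $\bd$ and $\bH^0$ with $|\bH^0\cdot\widehat v(-\bd)|\ge1/C$. Then \eqref{source} gives $\max|u|\ge h^{-1/2}/C$. Finally, the maximum of a function on $[-b,b]$ is at least that of its even part and of its odd part.
\end{proof}

\begin{remark}
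For the TEM resonances of the circle, $v$ is constant. Then $\widehat v(\theta)$ is horizontal, orthogonal to $\theta$, and proportional to the Bessel function $J_1(k(1-\theta_3^2)^{1/2})$. These resonances are therefore excited by oblique plane waves with horizontal \emph{magnetic} field, except at the zeros of $J_1$. The orthogonality found in \cite[Section 5.2]{llz} concerns waves with horizontal electric field. This dependence on polarization was described for arrays by Baida \cite{bai}.
\end{remark}

\section{Discussion and conclusion}
The annulus $1<|x'|<1+h$ of \cite{llz} is reduced to the gap around the unit circle by dividing all lengths by $1+h/2$. The estimates for the circle are locally uniform in $l>0$, and $f_{m,n}$ is holomorphic in $l$. So the expansions transfer to that annulus.

Our coefficient of $h\log h$ is twice the one printed in the arXiv version of \cite{llz}, and the constants at order $h$ also differ. The factor two can be traced to Lemma C.2 there: the function $F_m(r,r')$, as defined, behaves like $-\pi^{-1}\log|r-r'|$ and not like $-(2\pi)^{-1}\log|r-r'|$. We have not compared with the journal version. As a check on our constants, formally take $\Gamma$ to be a straight line and $V=1$. Then $\cG_k1=i/2-\pi^{-1}(\log(k/2)+\gamma_E)$, with $\gamma_E$ Euler's constant. Formulas \eqref{alpha} and \eqref{second} give the relative frequency shift
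\[
\frac{2h}{\pi l}\Big(\log\frac{nh}l+\gamma_E-1\Big),
\]
which is the slit formula \cite[(34)]{hs}. The denominator in \eqref{thin} can be written as $(h/\pi)\log(1/a)$ with $a=he^{-\pi\alpha-\pi l/(2h)}$. This $a$ plays the role of the equivalent antenna radius of \cite{wc}.

Some questions are not settled here. For noncircular $\Gamma$ and fixed $l>0$, we have not proved an expansion beyond \eqref{second}. The proofs use smooth closed curves and constant width, so corners, slots with ends and variable width are not covered. Neither are real metals or frequencies that grow as $h\to0$.

\appendix
\section{Waveguide eigenvalues and eigenfunctions}
\begin{proof}[Proof of Lemma \ref{lem:modes}]
The Rayleigh quotients on $A$ and on the flat cylinder $\Gamma\times(-h/2,h/2)$ agree up to a factor $1+\cO(h)$. By the min-max principle, the Dirichlet eigenvalues exceed $1/(Ch^2)$. The bounded Neumann eigenvalues converge to those of $\cD$, with multiplicity. In particular $\dim PX=\dim\cV$.

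The map $\iota_0$ is an isometry, since $\int J\,d\tau=h$. For smooth $U$, the function $\iota_0U$ lies in the domain of $L$, and
\[
L\iota_0U-\iota_0\cD U=h^{-1/2}\big(\tau f(s)+\cO(h^2)\big)
\]
with $f$ smooth. The term $\tau f(s)$ has mean zero in $\tau$. So the transverse Poincar\'e inequality gives
\begin{equation}\label{quasi}
\|(L+1)^{-1/2}(L\iota_0U-\iota_0\cD U)\|\le Ch^2\|U\|_{C^2}.
\end{equation}
For $\nu<M^2$, let $P_\nu^h$ project onto the Neumann eigenfunctions with eigenvalue near $\nu$. For $U\in\ker(\cD-\nu)$, \eqref{quasi} gives $\|(1-P_\nu^h)\iota_0U\|_{H^1}=\cO(h^2)$. Let $\mathcal J_\nu$ be the isometric factor in the polar decomposition of $P_\nu^h\iota_0$ on $\ker(\cD-\nu)$. Then
\begin{equation}\label{Jnu}
\|\mathcal J_\nu U-\iota_0U\|_{H^1}=\cO(h^2),\qquad
\la L\mathcal J_\nu U,\mathcal J_\nu\tilde U\ra=\Big(\big(1+\tfrac{h^2c^2}{12}\big)U',\tilde U'\Big)+\cO(h^4).
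\end{equation}
Here we used $h^{-1}\int J^{-1}d\tau=1+h^2c^2/12+\cO(h^4)$. We now define $Y$ on each eigenspace of $\cD$.

For $0<\nu<M^2$, put $YV=\nabla^\perp L^{-1/2}\mathcal J_\nu(V'/\sqrt\nu)$. Then (i) and (ii) follow from \eqref{lift} and \eqref{Jnu}.

For $\nu=0$, the field $\iota V$ is divergence free and $\curl\iota V=-h^{-1/2}V\tau c'/J^3$. The argument for \eqref{quasi} shows that its TE part is $\cO(h^2)$ in $L^2$. Also $\|\iota V\|=(1+\cO(h^2))|V|$. Let $Y$ be the isometric factor of the map sending $V$ to the TEM part of $\iota V$.

For $\nu>M^2$, put $YV=\nabla^\perp L^{-1}P^\perp\iota_0V'$. By \eqref{Jnu}, $P\iota_0V'=\cO(h^2)$. Estimate \eqref{quasi} with $U=V'/\nu$ then gives (i). It also gives (iii), because $(L-\nu)YV=\nabla^\perp L^{-1}P^\perp(L-\nu)\iota_0V'$. The constants grow polynomially in $\nu$, so the estimates can be summed over the Fourier series of a smooth function.
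\end{proof}

\section{Asymptotic analysis of the matrix $Q$}
We first expand the exterior and the interior part of $G$. Estimates are uniform when the smooth data range over bounded subsets of $C^\infty$.

\begin{lemma}\label{lem:ext}
Let $f(s,\tau)$ and $\tilde f(s,\tau)$ be smooth, with values $f_0$ and $\tilde f_0$ at $\tau=0$. Let $\phi(t)$ and $\tilde\phi(t)$ be bounded in $\tH^{-1/2}(I)$. Put
\[
\Psi(s,t)=f_0(s)S_I\phi(t)+\Big(\frac{|\log h|}\pi f_0(s)+\cG_kf_0(s)\Big)\int_I\phi .
\]
Then $\|S_k[f\phi]-h\Psi\|_+=\cO(h\eps)$. If $\phi$ and $\tilde\phi$ are even, then also
\[
\la S_k[f\phi],\tilde f\tilde\phi\ra=h^2\int_\Gamma\tilde f_0(s)\la\Psi(s,\cdot),\tilde\phi\ra\,ds+\cO(h^3\eps).
\]
\end{lemma}
\begin{proof}
Let $r$ be the distance between the points $(s,\tau)$ and $(s',\tau')$, and let $\varrho=\tau-\tau'$. We claim that
\begin{equation}\label{line}
\int_\Gamma\frac{e^{ikr}}{2\pi r}(fJ)(s',\tau')\,ds'=-\frac{\log|\varrho|}\pi f_1(s,\tau,\tau')+f_2(s,\tau,\tau'),
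\end{equation}
with $f_1$ and $f_2$ smooth. The term $\sin(kr)/r$ and the points $s'$ away from $s$ give smooth contributions. The function $r^2-\varrho^2$ has a nondegenerate minimum, equal to zero, at $s'=s$. So $\sigma=\operatorname{sgn}(s'-s)\sqrt{r^2-\varrho^2}$ is a smooth local coordinate. What remains is an integral
\[
\int\frac{\Phi(\sigma)}{\sqrt{\sigma^2+\varrho^2}}\,d\sigma=\frac1\pi\int(\mathcal F\Phi)(\xi)\,\mathsf K_0(|\varrho\xi|)\,d\xi ,
\]
where $\Phi\in C_c^\infty$ depends smoothly on $(s,\tau,\tau')$, $\mathcal F$ is the Fourier transform and $\mathsf K_0$ is the Macdonald function. Write $\mathsf K_0(|x|)=-A_1(x)\log|x|+A_2(x)$, where $A_1\in C_c^\infty$, $A_1(0)=1$, and $A_2$ is smooth with bounded derivatives. Since $\mathcal F\Phi$ decays rapidly, \eqref{line} follows. Now take $\tau'=0$, split the integral at $|\sigma|=r_0$, and let $\varrho\to0$ and then $r_0\to0$. This gives $f_1(s,0,0)=f_0$ and $f_2(s,0,0)=\cG_kf_0$.

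To obtain $S_k[f\phi]$, put $\tau=ht$ and $\tau'=ht'$ in \eqref{line} and integrate against $h\phi(t')\,dt'$. A kernel $a(t,t')\log|t-t'|$ maps $\tH^{-1/2}(I)$ to $H^{1/2}(I)$, with norm bounded by finitely many derivatives of $a$. This follows by expanding $a$ in a Fourier series. By scaling, the norm $\|\cdot\|_+$ of a function of $(s,t)$ is bounded by its norm in $C^1(\Gamma;H^{1/2}(I))$. Replacing $f_1$ and $f_2$ by their values at $\tau=\tau'=0$ now gives the first estimate.

For the second, expand $f_1\tilde fJ$ and $f_2\tilde fJ$ to first order in $(\tau,\tau')$. The linear terms are odd under $(t,t')\mapsto(-t,-t')$, so they integrate to zero.
\end{proof}

Let $\chi$ be the minimizer in \eqref{cell}. For $f\in C^\infty(\Gamma)$ define the scalar and vector boundary layers
\[
\beta_f^0=h^{-1/2}f\chi/J,\qquad\beta_f^1=h^{-1/2}f\chi\bn .
\]
Then $\curl\beta_f^1=\beta_{f'}^0$. Put $\mathsf j_0=1$ and $\mathsf j_1=\bn/J$.

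\begin{lemma}\label{lem:int}
For $q=0,1$ and all $\psi=P^\perp\psi$ with components in $\tH^{-1/2}(A)$,
\begin{align*}
\la g(L-k^2)P^\perp\beta_f^q,\psi\ra&=h^{1/2}\la f(B\chi)\mathsf j_q,\psi\ra+\cO(h^{3/2})\|\psi\|_g,\\
\la g(L-k^2)P^\perp\beta_f^q,\beta^q_{\tilde f}\ra&=h\la B\chi,\chi\ra(f,\tilde f)+\cO(h^3).
\end{align*}
\end{lemma}
\begin{proof}
We approximate each resolvent in \eqref{stieltjes}. Fix $\eta$. Let $\mathsf A$ be the bilinear form of $L-k^2+\eta^2$, and let $\|v\|_\eta^2=\la(L+1+\eta^2)v,\bar v\ra$. The form $\mathsf A$ is uniformly bounded in this norm, and uniformly coercive on the range of $P^\perp$. For vector fields in the form domain,
\begin{equation}\label{gaffney}
\|v\|_{H^1}+h^{-1}\|v_T\|\le C\|v\|_\eta .
\end{equation}
Indeed, $v_T=0$ on $\partial A$ implies
\[
\iint\big(|\partial_sv_T+\partial_\tau v_n|^2+|\partial_sv_n-\partial_\tau v_T|^2\big)\,ds\,d\tau=\iint|\nabla_{s,\tau}(v_T,v_n)|^2ds\,d\tau .
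\]
The operators \eqref{coord} differ from these flat ones by $\cO(h|\nabla v|+|v|)$. The transverse Poincar\'e inequality then gives \eqref{gaffney}.

Set
\[
\chi_\eta=(-\partial_t^2+h^2\eta^2)^{-1}\chi,\qquad U=h^{3/2}f\chi_\eta,\qquad u=U\mathsf j_q,\qquad\theta_\eta^2=h^2\la\chi_\eta,\chi\ra .
\]
The function $\chi_\eta$ is even and has mean zero. Thus
\[
\|\partial_\tau U\|+(|\eta|+h^{-1})\|U\|\le C\theta_\eta,
\]
and the same bound holds for $\partial_sU$. The low modes are lifts up to $\cO(h^2)$, so $\|Pu\|\le Ch\|u\|$ and $\|Pu\|_\eta\le Ch\theta_\eta$.

Consider the residual $R(v)=\mathsf A(u,v)-\la\beta_f^q,v\ra$. For $q=0$,
\[
R(v)=\iint\big[(J-1)(\partial_\tau U\partial_\tau v+\eta^2Uv)+J^{-1}\partial_sU\partial_sv\big]ds\,d\tau-k^2\la u,v\ra .
\]
For $q=1$,
\begin{multline*}
R(v)=\iint\big[(J^{-1}-1)\big(\partial_\tau U\partial_\tau(Jv_n)+\eta^2UJv_n\big)-\partial_s(J^{-1}\partial_\tau U)v_T\big]ds\,d\tau\\
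+\la\curl u,\curl v\ra-k^2\la u,v\ra .
\end{multline*}
In both cases $|R(v)|\le Ch\theta_\eta\|v\|_\eta$. Let $\tilde u$ and $\tilde R$ be the same objects for $\tilde f$. Then $R(\tilde u)=\cO(h^2\theta_\eta^2)$, since the part linear in $\tau$ is odd and, for $q=1$, $\tilde u_T=0$.

Let $w=(L-k^2+\eta^2)^{-1}P^\perp\beta_f^q$. Coercivity and the bound on $Pu$ give $\|u-w\|_\eta\le Ch\theta_\eta$. Therefore
\[
|\la u-w,\psi\ra|\le Ch\theta_\eta\la(L+\eta^2)^{-1}\psi,\bar\psi\ra^{1/2},
\]
and
\[
\la u-w,\beta^q_{\tilde f}\ra=R(P^\perp\tilde u)+\mathsf A(Pu,P\tilde u)-\tilde R(u-w)=\cO(h^2\theta_\eta^2).
\]
Moreover $\la u,\beta^q_{\tilde f}\ra=\theta_\eta^2(f,\tilde f)$. Integrate these relations against $d\fm(\eta)$, using the Cauchy--Schwarz inequality and
\[
\int u\,d\fm=h^{1/2}f(B\chi)\mathsf j_q\ \text{ in }H^{1/2}(A),\qquad\int\theta_\eta^2\,d\fm=h\la B\chi,\chi\ra\le Ch .\qedhere
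\]
\end{proof}

\begin{proof}[Proof of \eqref{Q}]
Both sides are holomorphic in $k$, so by the maximum principle we may assume $|k|\ge k_0$. We may also assume $N\ge1$, since the case $N=0$ then follows from \eqref{R}. For a unit vector $v\in\cV$ define
\begin{equation}\label{trial}
V=\sum_{q=0}^N(-\cR K)^qv,\qquad e^V=YV+P^\perp\beta_V^1\in Yv+X^\perp ,
\end{equation}
and
\[
Z=F(\cD-k^2)P_\Gamma^\perp V+h\big(\ell(\cD-k^2)+K\big)V .
\]
By \eqref{R}, we have in $C^\infty(\Gamma)$
\begin{equation}\label{sizes}
\begin{gathered}
P_\Gamma^\perp V=\cO(\delta),\qquad g(\cD)P_\Gamma^\perp V=\cO(h),\qquad P_\Gamma Z=\cO(\eps),\\
P_\Gamma^\perp Z=hP_\Gamma^\perp K(-\cR K)^Nv=\cO(h\delta^N).
\end{gathered}
\end{equation}

\emph{Step 1: the interior form on $YV$.} Expand $P_\Gamma^\perp V$ in eigenfunctions of $\cD$. By \eqref{gbounds}, \eqref{sizes} and Lemma \ref{lem:modes},
\[
\|F(L-k^2)P^\perp YV-\iota F(\cD-k^2)P_\Gamma^\perp V\|=\cO(h^3).
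\]
Both fields are divergence free. So for any $\tilde e=\tilde y+\nabla\tilde p\in X$, the interior part of $\fa(YV,\tilde e)$ equals
\begin{equation}\label{step1}
\la\iota F(\cD-k^2)P_\Gamma^\perp V,\tilde e\ra+\cO(h^3)\|\tilde y\| .
\end{equation}

\emph{Step 2: the aperture field.} Let $\chi_1\in\tH^{1/2}(I)$ be the primitive of $\chi$. Then
\[
\beta_V^1=\nabla(h^{1/2}V\chi_1)-h^{1/2}V'\chi_1\bT/J .
\]
The last term is $\cO(h)$ in $L^2$ and is orthogonal to all vector lifts. So the divergence-free part of $\beta_V^1$ is $\cO(h)$, and $P\beta_V^1=\cO(h^3)$. Up to errors $\cO(h^2)$ in $L^2(A)$, we thus have
\begin{equation}\label{step2}
e^V=h^{-1/2}V(J^{-1}+\chi)\bn,\qquad\curl e^V=h^{-1/2}V'(1+\chi/J).
\end{equation}
In the norm $\|\cdot\|_-$, the errors are $\cO(h^2\eps^{1/2})$ by Lemma \ref{lem:sob}. The main terms are $\cO(\eps^{1/2})$, by Lemma \ref{lem:ext} with $k=i$.

\emph{Step 3: the residual.} Let $\tilde e\in X^\perp$. Apply the first estimate of Lemma \ref{lem:ext} to \eqref{step2}, and the first estimate of Lemma \ref{lem:int} to the boundary layers. By \eqref{EL}, the dependence on $t$ cancels. Up to $\cO(h^{1/2}\eps)\tn{\tilde e}$, these contributions to $\fa(e^V,\tilde e)$ add up to
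\[
h^{1/2}\la(\ell+\cG_k)V',\curl\tilde e\ra-k^2h^{1/2}\la\ell V\bn+\cG_k(V\bn),\tilde e\ra .
\]
The $\bT$-component of $\cG_k(V\bn)$ can be absorbed in the error. Indeed, for smooth $f(s)$ we have $f\bT=\nabla^\perp(\tau f)+\tau f'\bn/J$, so $\la f\bT,\tilde e\ra=\cO(h)\tn{\tilde e}$. Using \eqref{lift} and \eqref{step1}, we obtain
\[
\fa(e^V,\tilde e)=\la\iota Z,\tilde y\ra+\cO(h^{1/2}\eps)\tn{\tilde e}.
\]
Since $\la YP_\Gamma Z,\tilde y\ra=0$, \eqref{sizes} bounds the first term by $C(h^2\eps+h\delta^N)\|\tilde y\|$. Lemma \ref{lem:coer} now gives
\begin{equation}\label{trialerror}
\tn{e^V-e_v}\le Ch^{1/2}(\delta^N+\eps).
\end{equation}

\emph{Step 4: the value of the form.} Construct $\tilde V$ in the same way from a unit vector $\tilde v\in\cV$. The second estimates of Lemmas \ref{lem:ext} and \ref{lem:int}, with \eqref{cell}, \eqref{step1} and Step 2, give
\[
\fa(e^V,e^{\tilde V})=(Z,\tilde V)+\cO(h^2\eps).
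\]
Here the interior cross terms are $\cO(h^3)$, by \eqref{step1}, because boundary layers are orthogonal to lifts. By \eqref{sizes},
\[
(Z,\tilde V)=h\big(\ell(\cD-k^2)v+KV,\tilde v\big)+\cO(h\delta^{N+1}).
\]
Finally, $e_v$ and $e_{\tilde v}$ are $\fa$-orthogonal to $X^\perp$. Hence
\[
\fa(e^V,e^{\tilde V})-(Qv,\tilde v)=\fa(e^V-e_v,e^{\tilde V}-e_{\tilde v})=\cO(h\delta^{2N}+h\eps^2).
\]
Since $2N\ge N+1$, this proves \eqref{Q}.
\end{proof}

\section{Analyticity for the circular gap}
We prove \eqref{analytic}. Orient the unit circle so that $J=1+ht$. The fields in $X$ of angular momentum $m$ are
\[
e=h^{-1/2}e^{ims}\big(\phi(t)\bn+h\psi(t)\bT/J\big),\qquad\curl e=h^{-1/2}e^{ims}(im\phi-\psi')/J,
\]
where $(\phi,\psi)$ lies in the fixed space $\mathcal X=\tH^{-1/2}(I)\times\tH^{1/2}(I)$. We pair them with fields of momentum $-m$.

\emph{Exterior part.} The function $\Phi$ in the proof of Lemma \ref{lem:ext} may now be taken analytic, if we split the integral at a small $|\sigma|=\sigma_0$ instead of using a cutoff. The moments $I_j=\int_{-\sigma_0}^{\sigma_0}\sigma^{2j}(\sigma^2+\varrho^2)^{-1/2}d\sigma$ satisfy
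\[
I_0=2\log\frac{\sigma_0+\sqrt{\sigma_0^2+\varrho^2}}{|\varrho|},\qquad 2jI_j+(2j-1)\varrho^2I_{j-1}=2\sigma_0^{2j-1}\sqrt{\sigma_0^2+\varrho^2}.
\]
So $I_j$ is a combination of $1$ and $\log|\varrho|$, with coefficients that are holomorphic and $\cO(\sigma_0^{2j})$ for $|\varrho|<\sigma_0/2$. Summing the Taylor series of $\Phi$ shows that $f_1$ and $f_2$ in \eqref{line} are holomorphic in $(\tau,\tau',k)$.

\emph{Interior part.} In the variable $t$ and at momentum $m$, the form of $h^2L$ and the $L^2$ pairing are holomorphic in $h$. The form domains are fixed: $H^1(I)$ for scalars, and $H^1(I)\times H_0^1(I)$ for $(v_n,v_T)$. At $h=0$ the operator is $-\partial_t^2$, and $0$ is a simple eigenvalue. By analytic perturbation theory \cite[Chapter VII]{kato}, the eigenvalue $h^2\lambda_m$, its eigenvector and $P$ are holomorphic near $h=0$. As $\lambda_m$ is bounded, it is holomorphic too. The $\bT$-component of the eigenvector vanishes at $h=0$, so the low mode is holomorphic in $\mathcal X$.

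The other eigenvalues of $L$ at momentum $m$ are at least $(\pi^2-o(1))/h^2$. For fixed $l>0$ we may therefore replace $g(L-k^2)P^\perp$, with error $\cO(e^{-3l/h})$, by
\[
(L-k^2)^{-1/2}P^\perp=\frac{2h}\pi\int_0^\infty(h^2L-h^2k^2+\eta^2)^{-1}P^\perp d\eta .
\]
This integral is a holomorphic family of forms on $\tH^{-1/2}(I)$. For $\eta\le1$, its integrand is a reduced resolvent, holomorphic near $h=0$. For $\eta\ge1$ and small complex $h$, coercivity bounds the resolvent as a form by $C(-\partial_t^2+\eta^2)^{-1}$, and the term containing $P$ is $\cO(\eta^{-2})$. Both bounds integrate to bounded forms on $\tH^{-1/2}(I)$. For $l=0$ there is no interior term and no error.

\emph{Schur complement.} Up to the stated error, we have shown that $\fa=h(\fa_0+\log h\;\fa_1)$, where $\fa_0$ and $\fa_1$ are bounded forms on $\mathcal X$, holomorphic in $(h,k)$. At $h=0$,
\[
\fa_1=2(k^2-m^2)\int_I\phi\int_I\tilde\phi .
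\]
The projection $P^\perp$ identifies $\mathcal X_0=\{(\phi,\psi):\int\phi=0\}$ holomorphically with the evanescent fields of momentum $m$. Every block of $\fa_1$ that involves $\mathcal X_0$ vanishes at $h=0$. Its product with $\log h$ is thus $h\log h$ times a holomorphic form. On $\mathcal X_0$ and at $h=0$,
\[
\frac{\fa_0}{2\pi}=\la(S_I+B)(im\phi-\psi'),-im\tilde\phi-\tilde\psi'\ra-k^2\la(S_I+B)\phi,\tilde\phi\ra ,
\]
where $B=(-\partial_t^2)^{-1/2}$ for $l>0$ and $B=0$ for $l=0$. The densities $im\phi-\psi'$ and $\phi$ range independently over all densities of mean zero. So this block is invertible for $k\ne0$. The perturbed block then has an inverse that is holomorphic in $(h,h\log h,k)$. Its Schur complement is $Q_m$, and this gives \eqref{analytic}.

\end{document}
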